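\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bF}{\overline{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{Entanglement of typical eigenstates\\ of free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper shows that the entanglement of a typical eigenstate of
translation invariant free fermions keeps almost no memory of the
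Hamiltonian. The term proportional to the volume depends only on the number
of bands. In one dimension the same is true of the fluctuations, and the
constant term only counts the points at which a band is its own
particle--hole conjugate.

Our main tool is a random principal submatrix of the discrete sine kernel.
After a change of fermionic variables, every such Hamiltonian reduces to
this one object.

\subsection{}

To be specific, take a quadratic Hamiltonian on a torus of side $L$ in
$\Z^d$, with $b$ fermions per site. Its quasiparticle occupation numbers
label a basis of eigenstates. Choose one of these states uniformly at
random, let $S$ be the entanglement entropy of a region occupying a fixed
fraction of the torus, and put $\bS=\E S$.

Vidmar, Hackl, Bianchi, and Rigol made two predictions about $\bS$ in
\cite{V2}. One, their Conjecture II, is that its leading term is the same
for all translation invariant quadratic Hamiltonians. The other, quantified
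in their Conjecture I, concerns the quantum Ising chain. Its next term
should be a nonzero constant at the critical field and should vanish at all
other fields, although $\bS$ is an average at infinite temperature. We prove
both predictions, apart from the rate of convergence discussed in
Section \ref{short}.

\subsection{The volume term}

For a region of shape $\Omega\subset[0,1]^d$ we prove, see
Theorem \ref{t1}, that
\begin{equation}\label{e01}
\bS=b\,L^d\,s(\Omega)+o(L^d)\,,
\end{equation}
where $s(\Omega)$ is given by the formula \eqref{defs}, in which the
Hamiltonian does not appear. This holds in every dimension, for summable
couplings, with or without pairing terms.

\subsection{The constant term}

Now let $d=1$, let the couplings decay exponentially, and let the region be
a block of $\ell$ sites, where $\ell/L\to f\in(0,1)$. Write $s(f)$ for
$s([0,f])$. The bands form a union of circles on which particle--hole
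conjugation acts as an involution. We call its fixed points \emph{Majorana
points}. Suppose that $\nu_0$ of them lie on the grid of allowed momenta
and $\nu_{1/2}$ do not. Theorem \ref{t2} states that
\begin{equation}\label{e02}
\bS=b\,L\,s(\ell/L)+\nu_0\,\gamma_0(f)+\nu_{1/2}\,\gamma_{1/2}(f)+o(1)
\end{equation}
with two universal and strictly positive functions $\gamma_0$ and
$\gamma_{1/2}$. In particular, the ends of the block contribute no
model-dependent constant, in contrast to what happens in a ground state.

The critical Ising chain has two Majorana points. Gapped chains have none,
and neither does the gapless XX chain. This gives the second prediction, for
the whole XY family, see Corollary \ref{c1}.

We also prove, in Theorem \ref{t3}, that $(S-\bS)/\sqrt{bL}$ is
asymptotically Gaussian with a universal positive variance.

\subsection{Connections with earlier work}

\subsubsection{Average entanglement}
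The average entropy is known for Haar random states \cite{Pa}, and for random
Gaussian states and random quadratic Hamiltonians \cite{LRV,BHK}; see
\cite{Rev} for a survey. The translation invariant problem was studied
in \cite{V1,V2,HVRB} by expanding $S$ in the moments of the restricted
correlation matrix. These papers show that the second moment is universal to
leading order and that, in the XY chain, it has a constant correction
precisely on the critical line. They also compute further moments for the
hopping chain. This gives upper and lower bounds for $\bS$ which differ by
a multiple of the volume. For $\bS$ itself the evidence was numerical. As
far as we know this has remained so; see \cite{SKVR} for a recent account.

\subsubsection{What is not proved here}\label{short}
Conjecture I of \cite{V2} also asserts that the difference between the
noncritical Ising chain and the hopping chain is of order $1/L$. We prove
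that it tends to zero, but not this rate. Further, our expressions for $s$,
$\gamma_0$, and $\gamma_{1/2}$ are averages over a random subset of a
lattice, and not closed forms. In our normalization, the numerical results of
\cite{V1,V2} read $s\approx0.186$ and
$\gamma_0+\gamma_{1/2}\approx0.108$ at $f=\frac12$.

\subsubsection{Methods}
A random diagonal operator compressed by the sine kernel was used by Sen and
Vir\'ag \cite{SV} to study random Toeplitz matrices. The commutator formula
\eqref{Acomm} is the basic property of the integrable operators of
\cite{IIKS}. Inverting an operator on $\ell^r$ for $r$ slightly above $2$ is
an idea which goes back to Meyers \cite{Me}; see \cite{DR} for its use with
the Riesz projection. Schatten quasi-norms were used to control the entropy
function in \cite{LSS}. The unfolding of the bands in Section \ref{unf} is
related to the correspondence between the Ising and XX chains in \cite{IJ}.

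\section{The volume term}

\subsection{Eigenstates and their entropy}

\subsubsection{Hamiltonians}

Let $\chi_x$, $x\in\{1,\dots,L\}^d$, be columns of $2b$ Majorana operators.
Extend them to $\Z^d$ periodically $(\theta=0)$ or antiperiodically
$(\theta=\frac12)$. Up to a constant, a translation invariant quadratic
Hamiltonian has the form
$$
H=\frac i4\sum_{x\in\{1,\dots,L\}^d}\ \sum_{y\in\Z^d}
\chi_x^{T}\,a(x-y)\,\chi_y\,,
$$
where the matrices $a(x)=-a(-x)^T$ are real. We take them to be summable and
independent of $L$. The symbol $h(k)=i\sum_x a(x)e^{-ikx}$ is continuous and
Hermitian, and $\overline{h(k)}=-h(-k)$.

We assume that $h(k)$ has simple spectrum for almost every $k$. When bands
coincide identically, $H$ does not single out its quasiparticles, and our
results apply to the basis selected by any commuting Hamiltonian of the same
kind which separates the bands.

\subsubsection{Modes}\label{modes}

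A momentum $k$ is \emph{allowed} if $k\in\frac{2\pi}L(\Z+\theta)^d$.
Choose an orthonormal basis of
$\ell^2(\{1,\dots,L\}^d)\otimes\C^{2b}$ consisting of plane waves
$L^{-d/2}e^{ikx}v$, where $k$ is allowed and $v$ is an eigenvector of $h(k)$.
We require that the basis split into $bL^d$ pairs of vectors which are
complex conjugate up to a phase. This is always possible. If $k\equiv-k$,
the kernel of $h(k)$ has a real basis of even size, and one replaces its
vectors, two at a time, by $(v\pm iv')/\sqrt2$.

Select one vector from each pair, and let $Q$ be the projection onto the span
of the selected vectors. The pure quasi-free state with two-point function
$2Q$ is an eigenstate of $H$, and the $2^{bL^d}$ states so obtained form an
orthonormal basis. These are the states over which \cite{V1,V2,HVRB} average.
Thus, from now on, $Q$ is determined by independent fair choices, one for
each pair.

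\subsubsection{Entropy}

Let $\Pi$ be the projection onto the sites of a region. By Wick's theorem the
reduced state is again quasi-free, and its entropy is \cite{Pe,VLRK}
\begin{equation}\label{ent}
S=\tr\eta(\Pi Q\Pi)=\tr\eta(Q\Pi Q)\,,\qquad \eta(x)=-x\log x\,.
\end{equation}

\subsection{Formula for the coefficient}

\subsubsection{Definition}

Let $\Omega\subset[0,1]^d$ be Jordan measurable. The kernel
$$
P^\Omega(p,q)=\int_\Omega e^{-2\pi i(p-q)u}\,du
$$
defines a projection in $\ell^2(\Z^d)$. For $\Omega=[0,f]$ we denote it by
$P^f$. Up to a diagonal conjugation, this is the discrete sine kernel.

For an operator $P$ and a set $K$ we write $P_K=1_KP1_K$, and we call the
values of $1_K$ the \emph{bits} of $K$. If $K\subset\Z^d$ has independent fair
bits, we set
\begin{equation}\label{defs}
m(\ph,\Omega)=\E\,\ph(P^\Omega_K)(0,0)\,,\qquad
s(\Omega)=2\,m(\eta,\Omega)\,.
\end{equation}

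\subsubsection{Universality}

\begin{Theorem}\label{t1}
For the region $\{x: x/L\in\Omega\}$ and any continuous function $\ph$ on
$[0,1]$ with $\ph(0)=0$ we have
$$
L^{-d}\,\E\tr\ph(Q\Pi Q)\to 2b\,m(\ph,\Omega)\,.
$$
In particular, $\bS/L^d\to b\,s(\Omega)$.
\end{Theorem}

\pf By uniform approximation it suffices to treat $\tr(Q\Pi)^n$, $n\ge1$.
On the grid of momenta, $Q$ is block diagonal with blocks $Q(k)$, while $\Pi$
is the convolution with the scalar function
$$
\pi_L(p)=L^{-d}\sum_{x/L\in\Omega}e^{-2\pi ipx/L}\,.
$$
This function converges pointwise to $P^\Omega(p,0)$. By Parseval's identity
its $\ell^2$ norm converges too, so the convergence holds in $\ell^2$.

Multiply both kernels by $\prod_j(1-|p_j|/R)_+$. These Fej\'er means are
operators of norm at most $1$. By the Cauchy--Schwarz inequality for traces,
the resulting change in $L^{-d}\tr(Q\Pi)^n$ tends to zero when $L\to\infty$
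and then $R\to\infty$. The Fej\'er means of $P^\Omega$ converge strongly to
$P^\Omega$. We may therefore assume that both kernels have a fixed finite
range.

The diagonal block of $(Q\Pi)^n$ at $k$ now involves only the blocks $Q(k')$
with $|k'-k|=O(1/L)$. The momenta at which $h(k)$ has a multiple eigenvalue,
or $k\equiv-k$, form a closed null set. Uniformly outside any neighborhood
of this set, the eigenprojections $E_j$ of $h$ are continuous, so that
$$
Q(k')=\sum_{j=1}^{2b}\xi_j(k')\,E_j(k)+o(1)\,.
$$
The $\xi_j(k')$ are independent fair bits, because the momenta $-k'$ are
far from $k$. Since $\Pi$ commutes with the constant matrices $E_j(k)$, the
expected trace of our block is $2b\,\E(1_KP^\Omega)^n(0,0)+o(1)$. Sum over
$k$ and let the neighborhood shrink. \epf

\section{Random subsets of a circle}\label{s3}

In this section we study the scalar problem, with an error $o(1)$ instead of
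$o(L)$. We use the formulas for a pair of projections collected in the
Appendix. The letters $C,c$ denote positive absolute constants, while $C_t$
may depend on the parameter $t$.

\subsection{Determinants}

\subsubsection{Definitions}

For $p\in\Z/M$ put $z_p=e^{-2\pi ip/M}$, and let
$e_y(p)=M^{-1/2}z_p^{\,y}$ be the normalized characters. Let $P=P^{M,n}$ be
the projection onto $e_1,\dots,e_n$. Then
\begin{equation}\label{cauchy}
(z_p-z_q)\,P(p,q)=\frac1M\left(z_p^{n+1}z_q^{-n}-z_p\right).
\end{equation}
Any other $n$ consecutive characters give a diagonally conjugate projection.

For $t>0$ define
$$
\ph_t(x)=\log(1+x/t)-x\log(1+1/t)\ge0\,,\qquad x\in[0,1]\,,
$$
and extend $\ph_t$ and $\eta$ by zero outside $[0,1]$. Direct integration
gives
\begin{equation}\label{intrep}
\eta=\int_0^\infty\ph_t\,dt\,,\qquad
\|\ph_t'\|_{L^{4/3}}\le C\omega(t)\,,\qquad
\omega(t)=\min(t^{-1/4},t^{-2})\,.
\end{equation}
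Given $K\subset\Z/M$, we write $F(K)$, $g=g_K$, $G$, and $U$ for the objects
\eqref{Adef} attached to $P$ and $Q=1_K$. In particular,
$$
\Phi_t(K):=\tr\ph_t(P_K)=F(K)-\frac nM\,|K|\log(1+1/t)\,.
$$

\subsubsection{Local limits}\label{loc}

Suppose that $M\to\infty$ and $n/M\to f$. Identify $\Z/M$ with an interval
of $\Z$ whose midpoint stays bounded. The projections $P^{M,n}$ converge
entrywise to the projection $P^f$, hence strongly. If the sets $K$ converge
pointwise as well, it follows that every entry $g_K(p,q)$ converges to the
corresponding entry for $P^f$.

\subsubsection{Second differences}

For $p\ne q$ put $K_0=K\setminus\{p,q\}$ and
$$
D_{pq}(K)=F(K_0\cup p)+F(K_0\cup q)-F(K_0)-F(K_0\cup\{p,q\})\,.
$$
The same expression is obtained with $\Phi_t$ in place of $F$. By
\eqref{Adet},
\begin{equation}\label{defD}
D_{pq}(K)=-\log\left(1-\frac{|g_{K_0}(p,q)|^2}
{(1+g_{K_0}(p,p))(1+g_{K_0}(q,q))}\right)\ge0\,.
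\end{equation}
This formula also defines $D_{pq}$ for $P^f$.

One may instead apply \eqref{Adet} at $K$ itself. This gives
$D_{pq}=|\log(X/Y)|$, where $X$ is the product of the determinants for the
two single flips, $Y$ is the determinant for the double flip, and
$|X-Y|=|g_K(p,q)|^2$. Flipping one bit changes $F$ by at most $\log(1+1/t)$.
Hence $X,Y\ge(1+1/t)^{-2}$, and
\begin{equation}\label{Dbound}
D_{pq}(K)\le(1+1/t)^2\,|g_K(p,q)|^2\,.
\end{equation}

\subsubsection{Switching pairs}\label{switch}

Call a pair of fair bits \emph{free}, \emph{opposite}, or \emph{equal} if
they are independent, always different, or always the same. Let $\cP$ be a
family of disjoint pairs, independent of each other and of the other bits.
Switching one pair from free to opposite increases $\E\Phi_t$ by
$\frac14\E D_{pq}$. Switching it from free to equal decreases $\E\Phi_t$
by the same amount.

Now switch each pair independently with probability $\tau$, and
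differentiate in $\tau$. We see that switching the whole family changes
$\E\Phi_t$ by at most
\begin{equation}\label{sw}
\frac14\,\sup_K\sum_{\{p,q\}\in\cP}D_{pq}(K)\,.
\end{equation}
The same bound holds for any function of $K$, with the absolute values of its
second differences in place of $D_{pq}$.

\subsection{Two estimates valid for all subsets}

\subsubsection{Cutting out an arc}

\begin{Lemma}\label{lcut}
Let $\ph$ be as in \eqref{Atrace}. If $I$ is an arc with at most $R$ points,
then
$$
\left|\tr\ph(P_K)-\tr\ph(P_{K\cap I})-\tr\ph(P_{K\setminus I})\right|
\le C\,\|\ph'\|_{L^{4/3}}\log 2R\,.
$$
\end{Lemma}

\pf Divide $I$ into $O(\log2R)$ arcs $J$, shrinking geometrically towards
the ends of $I$, so that each has a point $z_J$ with
$|z_p-z_J|\le\frac12|z_q-z_J|$ for $p\in J$ and $q\notin I$. If
$\lambda=M\min_{q\notin I}|z_q-z_J|$, then $|J|\le C\lambda$ and
$\sum_{q\notin I}|M(z_q-z_J)|^{-2}\le C/\lambda$. Therefore the $j$th term of
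$$
\frac1{M(z_q-z_p)}=\sum_{j\ge0}\frac{(z_p-z_J)^j}{M(z_q-z_J)^{j+1}}\,,
\qquad p\in J\,,\ q\notin I\,,
$$
is a matrix of rank one and of norm at most $C2^{-j}$. Insert this into
\eqref{cauchy}, compress to $K$, and apply \eqref{Atrace} to the two
off-diagonal blocks of $P_K$. \epf

\subsubsection{Distant pairs}

Fix a sufficiently small $c_0\in(0,\frac14]$ and set
$$
\delta=c_0\min(1,\sqrt t)\,,\qquad \frac1r=\frac12-\delta\,.
$$

\begin{Lemma}\label{ldecay}
For every $K$ we have $\|U\|_{\ell^r\to\ell^r}\le C(1+1/t)$. Further, let
$1\le R\le M$, and let $\cP$ be a family of disjoint pairs $\{p,q\}$ with
$\dist(p,q)\ge R$, all lying within distance $4R$ of one point. Then
$$
\sum_{\cP}|g(p,q)|^2\le C\,t^{-2}(1+1/t)^4\,R^{-4\delta}\,.
$$
\end{Lemma}

\pf By \eqref{cauchy}, $P$ is a bounded combination of the identity, of
matrices with entries $O(1/M)$, and of diagonal conjugates of the
convolution with $M^{-1}\cot(\pi j/M)$, $j\ne0$. The last operator is the
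periodization of the discrete Hilbert transform. By the theorem of
M.~Riesz \cite{Ri}, $P$ is therefore bounded on $\ell^4$, uniformly in $M$
and $n$.

The operator $T$ of \eqref{AT} is unitary on $\ell^2$. Interpolation gives
$\|T^{\pm1}\|_{\ell^r\to\ell^r}\le1+C\delta$. The number $\rho$ of \eqref{AT}
satisfies $1-\rho\ge c\min(1,\sqrt t)$, so for small $c_0$ we have
$\rho\|T^{\pm1}\|\le1-\frac12(1-\rho)$. The Neumann series now yields
$\|g\|_{\ell^r\to\ell^r}\le C/t$, which proves the first claim.

Let $p_0$ be the given point, and let $\zeta$ be the multiplication by
$$
\zeta_p=\big(z_p-(1+R/M)z_{p_0}\big)^{-1}.
$$
Then $\|\zeta\|_{\ell^r}\le CMR^{1/r-1}$, and $|\zeta_p|\ge cM/R$ at the
points of our pairs. We have
$\zeta_p-\zeta_q=-\zeta_p\zeta_q(z_p-z_q)$. By \eqref{cauchy}, the commutator
$[\zeta,P]$ is a sum of two operators of rank one, and \eqref{Acomm} gives
$$
t\,\zeta_p\zeta_q\,(z_p-z_q)\,g(p,q)=\sum_{j=1}^2u_j(p)\,v_j(q)\,,
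\qquad
\|u_j\|_r,\|v_j\|_r\le C(1+1/t)M^{1/2}R^{1/r-1}.
$$
For our pairs, the coefficient of $g(p,q)$ is at least $ctM/R$ in absolute
value. Since the pairs are disjoint, the Cauchy--Schwarz inequality bounds
the $\ell^{r/2}$ norm of the numbers $g(p,q)$ by
$Ct^{-1}(1+1/t)^2R^{2/r-1}$. It remains to note that $r/2\le2$. \epf

Together with \eqref{Dbound}, this bounds $\sum_\cP D_{pq}$ by
$C\Lambda(t)R^{-4\delta}$, where
$$
\Lambda(t)=t^{-2}(1+1/t)^7\,.
$$
The spare factor $1+1/t\ge c/\delta$ allows us to sum the estimate over the
scales $R,2R,4R,\dots$ and to keep a bound of the same form.

\subsection{Independent bits}

Let $\overline\Phi_t(M,n)$ be the mean of $\Phi_t$ for independent fair
bits, and put $m_t(f)=m(\ph_t,[0,f])$. The proof of Theorem \ref{t1}, with
the matrix structure omitted, shows that
\begin{equation}\label{lead}
M^{-1}\,\overline\Phi_t(M,n)\to m_t(f)\qquad\text{when}\quad n/M\to f\,.
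\end{equation}

Consider $P^{2M,2n}$, and switch all antipodal pairs from free to equal.
Then $1_K$ preserves the span of the even characters and the span of the odd
ones. On each of them our two projections are unitarily equivalent to
$P^{M,n}$ and $1_K$. Thus the mean changes from $\overline\Phi_t(2M,2n)$ to
$2\overline\Phi_t(M,n)$.

The change can be bounded by \eqref{sw} and Lemma \ref{ldecay}. It can also
be bounded by Lemma \ref{lcut}, because the law of $K$ on each half of the
circle stays the same. Hence it is at most $C\epsilon(M,t)$, where
$$
\epsilon(M,t)=\min\left(\omega(t)\log2M,\ \Lambda(t)M^{-4\delta}\right).
$$
We iterate the doubling and use \eqref{lead}. Since
$\sum_j2^{-j}\epsilon(2^jM,t)\le C\epsilon(M,t)$, we get
\begin{equation}\label{iid}
\left|\overline\Phi_t(M,n)-M\,m_t(n/M)\right|\le C\epsilon(M,t)\,.
\end{equation}

Split the integral of $\epsilon(M,t)$ at $t=(\log M)^{-3/2}$. The first part
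is $O((\log M)^{-1/8})$, and the second is at most
$(\log M)^C\exp(-c(\log M)^{1/4})$. By \eqref{intrep}, this proves the
following.

\begin{Proposition}\label{p1}
For independent fair bits, uniformly in $n$,
$$
\E\tr\eta(P_K)=\tfrac12M\,s(n/M)+o(1)\,.
$$
\end{Proposition}

\subsection{Bits related by a reflection}

\subsubsection{The reflected ensemble}

A reflection of $\Z/M$ has two antipodal centers. We say that a center has
type $\alpha=0$ if it is a site, and type $\alpha=\frac12$ if it is the
midpoint of two sites. In the \emph{reflected ensemble}, all pairs of mirror
points are opposite and independent of one another. The centers of type $0$
carry independent fair bits.

To describe the neighborhood of a center, let $K^R\subset\Z+\alpha$ be the
random set in which the pairs $\{p,-p\}$ with $0<p<R$ are opposite, and all
other bits are independent and fair. Using the projection $P^f$, define
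\begin{equation}\label{defbeta}
\beta_\alpha(f)=\frac14\int_0^\infty
\sum_{p\in\Z+\alpha,\ p>0}\E\,D_{p,-p}(K^p)\,dt\,.
\end{equation}

This number is positive for $0<f<1$. Indeed,
\begin{equation}\label{larget}
g_K=t^{-1}P^f-t^{-2}P^f1_KP^f+O(t^{-3})\,,\qquad t\to\infty\,,
\end{equation}
and $P^f(p,p-1)\ne0$. If $\alpha=\frac12$, the term $p=\frac12$ is therefore
positive for large $t$. If $\alpha=0$, flipping the bit at $0$ changes
$(P^f1_KP^f)(1,-1)$ by a nonzero constant, so the term $p=1$ is positive for
large $t$.

\subsubsection{The contribution of the centers}

Start from independent bits and make the mirror pairs opposite. Let
$\Delta_t\ge0$ be the resulting increase of $\E\Phi_t$. Given $R\ge1$, we
first switch the pairs at distance less than $R$ from a center, and then all
the others.

The second step contributes at most $C\Lambda(t)R^{-4\delta}$, by \eqref{sw}
and Lemma \ref{ldecay} applied to dyadic shells around the centers. The
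pairs of the first step fill at most four arcs of at most $R$ points, none
of which contains both points of a pair. The law of $K$ on each of these
arcs, and on the rest of the circle, is not affected by the first step. So
this step contributes at most $C\omega(t)\log2R$, by Lemma \ref{lcut}.

Take $R=1$ for $t\ge1$, and $\log R=Ct^{-1/2}\log(2/t)$ for $t<1$. We find
$$
\Delta_t\le Ct^{-3/4}\log(2/t)\quad(t<1)\,,\qquad
\Delta_t\le Ct^{-2}\quad(t\ge1)\,.
$$
This bound is integrable and does not depend on $M$.

Now fix $t$ and $R$, and let $M\to\infty$. Perform the first step one pair
at a time, moving away from each center. By Section \ref{loc}, the
increments converge to the terms of \eqref{defbeta} with $p<R$. Let
$R\to\infty$ and integrate in $t$ by dominated convergence. In view of
Proposition \ref{p1}, we arrive at the following.

\begin{Proposition}\label{p2}
For $0<f<1$ we have $0<\beta_\alpha(f)<\infty$. If $n/M\to f$ and the centers
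have types $\alpha$ and $\alpha'$, then in the reflected ensemble
$$
\E\tr\eta(P_K)=\tfrac12M\,s(n/M)+\beta_\alpha(f)+\beta_{\alpha'}(f)+o(1)\,.
$$
\end{Proposition}

\section{Chains}

In this section $d=1$, the couplings $a(x)$ decay exponentially, the region
is $\{1,\dots,\ell\}$, and $\ell/L\to f\in(0,1)$. Constants may depend on
the couplings.

\subsection{Unfolding the bands}\label{unf}

\subsubsection{Majorana points}\label{maj}

The symbol is now real analytic. By Rellich's theorem, its $2b$
eigenprojections of rank one continue analytically through the finitely
many crossings \cite[Chapter II, \S6]{Ka}. The pairs $(k,E)$, where $E$ is
one of these projections at $k$, form a $2b$-sheeted unramified covering
$\Sigma$ of $\R/2\pi\Z$. It carries the involution
$$
\iota(k,E)=(-k,\overline E)\,.
$$
A \emph{Majorana point} is a fixed point of $\iota$. It lies over $0$ or
$\pi$ and has eigenvalue $0$. Each of these two fibers contains an even
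number of Majorana points, and we match them in pairs once and for all.

As the basis of Section \ref{modes} we take the plane waves given by the
points of $\Sigma$ over the allowed momenta. This fixes the basis at the
crossings. The only exception is a matched pair of Majorana points over an
allowed momentum, whose real vectors are replaced by $(v\pm iv')/\sqrt2$.
Let $\nu_0$ be the number of Majorana points over allowed momenta, and
$\nu_{1/2}$ the number of the others.

\subsubsection{A new position basis}

A component of $\Sigma$ of degree $\mu$ is a circle $\R/2\pi\mu\Z$. It
carries a periodic analytic unit eigenvector $v(k)$, obtained by parallel
transport followed by multiplication by a suitable $e^{ick}$. There are
$M=\mu L$ allowed points on it, with plane waves
$\psi_k(x)=L^{-1/2}e^{ikx}v(k)$. We identify these points with $\Z/M$. Up to
phases, the characters of Section \ref{s3} then become the vectors
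$$
e_y=M^{-1/2}\sum_k e^{-iky/\mu}\,\psi_k\,.
$$
The Fourier coefficients of $v$ decay exponentially, so Poisson summation
gives
$$
|e_y(x)|\le Ce^{-c\dist(x,\,y/\mu)}\,,
$$
where the distance is measured in $\R/L\Z$.

Let $\Pi_0$ be the projection onto the vectors $e_y$ with
$1\le y\le\mu\ell$, taken from all components. Thus
$\Pi_0=\bigoplus P^{\mu L,\mu\ell}$. If $d(y)$ is the distance from $y/\mu$
to $\{0,\ell\}$, then $\|(\Pi-\Pi_0)e_y\|\le Ce^{-cd(y)}$. Consequently,
\begin{equation}\label{close}
|\langle e_y,(\Pi-\Pi_0)e_{y'}\rangle|\le Ce^{-c(d(y)+d(y'))}\,,\qquad
\tr(\Pi-\Pi_0)=0\,,
\end{equation}
where $y$ and $y'$ may belong to different components.

\subsubsection{The unfolded entropy}

Put $S_0=\tr\eta(Q\Pi_0Q)$. Suppose first that $\nu_0=0$. Then $Q=1_K$ for
a random set $K$ of allowed points of $\Sigma$, and $S_0$ is a sum over the
components. If $\iota$ moves a component, the bits on that component are
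independent. If $\iota$ preserves a component, it acts there as a reflection
whose centers are Majorana points, and we get the reflected ensemble. So
Propositions \ref{p1} and \ref{p2} compute $\E S_0$.

In general $Q=1_K+B$, where $K$ omits the set $Z$ of allowed Majorana
points. The projection $B$ is supported on $Z$ and has one block of rank
one, with diagonal entries $\frac12$, for each matched pair.
Proposition \ref{p2} would apply if $B$ were replaced by a diagonal matrix of
independent fair bits.

Let us compare the two choices for fixed $t$. They give the same mean to
$\tr B\Pi_0$. By \eqref{Adet}, adding $B$ changes $F$ by
$\log\det(1+Bg_K)$. The off-diagonal entries of $g_K$ on $Z$ tend to zero,
by Lemma \ref{ldecay}. By Section \ref{loc}, its diagonal entries on $Z$
converge in law to independent copies $X_t,X_t',\dots$ of the variable
$g_{K^\infty\setminus\{0\}}(0,0)$. Hence the mean change of $F$ is
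asymptotically
$$
\frac{\nu_0}2\,\E\log\left(1+\frac{X_t+X'_t}2\right)
\qquad\text{or}\qquad
\frac{\nu_0}2\,\E\log(1+X_t)\,,
$$
for the true and for the diagonal $B$, respectively. The two choices differ
by a perturbation of bounded rank. By \eqref{Atrace}, their effects on
$\tr\ph_t$ differ by at most $C\omega(t)$, and we may integrate in $t$.

Accordingly, define $\gamma_{1/2}=\beta_{1/2}$ and
\begin{equation}\label{defgamma}
\gamma_0(f)=\beta_0(f)+\frac12\int_0^\infty
\E\log\frac{1+\frac12(X_t+X'_t)}{1+X_t}\,dt\,.
\end{equation}
The integrand is nonnegative because the logarithm is concave. We have shown
that
\begin{equation}\label{S0}
\E S_0=bL\,s(\ell/L)+\nu_0\gamma_0(f)+\nu_{1/2}\gamma_{1/2}(f)+o(1)\,.
\end{equation}

\subsection{The ends of the block}

It follows at once from \eqref{close} and \eqref{Atrace} that $S-S_0$ is
bounded. We now show that it tends to zero. The reason is that, near the
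ends of the block, the resolvent is asymptotically a scalar matrix.

\subsubsection{The resolvent near the ends}

Fix $t>0$ and an integer $N\ge1$. On each component, let $V$ consist of the
indices in $(-\mu N,\mu N]$ and in $(\mu\ell-\mu N,\mu\ell+\mu N]$. Let
$1_V$ be the projection onto the corresponding vectors $e_y$, and put
$\Pi'=\Pi_0(1-1_V)$. On each component, $\Pi'$ is again a projection onto
consecutive characters. In this subsection $g$, $G$, and $U$ refer to the
pair $(\Pi',Q)$, and $G_{yy'}=\langle e_y,Ge_{y'}\rangle$.

\begin{Lemma}\label{liso}
There is a number $\lambda=\lambda(t,f)$ such that
$G_{yy'}\to\lambda\,\delta_{yy'}$ in probability for all $y,y'\in V$.
\end{Lemma}

\pf For diagonal $Q$ put $u=Ue_y$ and $u'=Ue_{y'}$. Since
$\|e_y\|_r=M^{-\delta}$, Lemma \ref{ldecay} gives
\begin{equation}\label{deloc}
\|u\|_\infty\le\|u\|_4\le\|u\|_r\le C_tL^{-\delta}\,,
\end{equation}
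and likewise for $u'$. By \eqref{AG}, a change of $Q$ supported on a set $J$
of momenta changes $G_{yy'}$ by at most
\begin{equation}\label{infl}
C_t\,\|u\|_{\ell^2(J)}\,\|u'\|_{\ell^2(J)}\,.
\end{equation}
Taking $J=Z$, we may replace $B$ by independent bits. Then $G$ is a direct
sum over the components, and it suffices to consider one of them.

By \eqref{infl} and the Efron--Stein inequality, applied to the independent
bits or pairs, the variance of $G_{yy'}$ is at most
$C_t\sup\|u\|_4^2\|u'\|_4^2$, which tends to zero. So only the mean remains
to be found.

The second difference of $G_{yy'}$ at a pair $J=\{p,q\}$ is obtained from
\eqref{AG} by comparing the $2\times2$ matrix $(1+g\ep)^{-1}$ with the one
in which $g(p,q)$ and $g(q,p)$ are replaced by zero. Both inverses are
bounded by $C_t$. Thus the second difference is at most $|g(p,q)|$ times
\eqref{infl}. The sum of $|g(p,q)|^2$ over all mirror pairs is at most
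$C_t$, by Lemma \ref{ldecay}. By Section \ref{switch}, the Cauchy--Schwarz
inequality, and \eqref{deloc}, the means for the reflected ensemble and for
independent bits differ by at most $C_tL^{-2\delta}$.

We may therefore take independent bits. The rotation $p\mapsto p+1$
preserves their law and commutes with $\Pi'$. It multiplies $G_{yy'}$ by
$e^{\pm2\pi i(y-y')/M}$. Hence $\E G_{yy'}=0$ for $y\ne y'$, and
\begin{equation}\label{offd}
\E|G_{yy'}|^2\le C_tM^{-4\delta}\,,\qquad y\ne y'\,.
\end{equation}
This bound holds for every interval of characters on every circle.

It remains to show that all diagonal entries have the same limit. Let
$\bF_j$ be the mean of $F$ for $P^{M,j}$. By \eqref{iid}, uniformly in $j$,
\begin{equation}\label{Fj}
\bF_j=M\,w(j/M)+o(1)\,,\qquad w(x)=m_t(x)+x\log(1+1/t)\,.
\end{equation}
Apply \eqref{Adet} to an interval of $j-1$ characters and its two neighbors
$y,y'$. With $G$ computed for this interval, we get
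$$
\bF_{j+1}-2\bF_j+\bF_{j-1}=
\E\log\left(1-\frac{|G_{yy'}|^2}{(1+G_{yy})(1+G_{y'y'})}\right).
$$
The right-hand side is nonpositive, so $w$ is concave by \eqref{lead}. It
also tends to zero, by \eqref{offd}. For $0<x<1$ and $j=\lfloor xM\rfloor$,
formula \eqref{Fj} gives
$$
\bF_j-\bF_{j-1}\ge w'(x-0)-o(1)\,,\qquad
\bF_{j+2}-\bF_{j+1}\le w'(x+0)+o(1)\,.
$$
Therefore $w$ has no corners, and it is continuously differentiable on
$(0,1)$. Using \eqref{Fj} again, we see that $\bF_{j+1}-\bF_j\to w'(f)$
whenever $j/M\to f$.

Now return to $\Pi'$ and take $y\in V$. Extend the interval of $\Pi'$, one
character of $V$ at a time, until it reaches $y$. The mean increment of $F$
at the last step is $\bF_{j+1}-\bF_j$ for some $j=\mu\ell+O(N)$. By
\eqref{Adet} and \eqref{offd}, it is also $\E\log(1+G_{yy})+o(1)$. This
proves the lemma with $\lambda=e^{w'(f)}-1$. \epf

\subsubsection{Comparison of the two entropies}

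Put $B_0=1_V\Pi_0$ and $B_1=1_V\Pi1_V$, so that $\Pi_0=\Pi'+B_0$ and
$0\le\Pi'+B_1\le1$. The operator $\Pi-\Pi'-B_1$ is obtained from $\Pi-\Pi_0$
by deleting the entries with both indices in $V$. We apply \eqref{Atrace} to
its entries, one at a time, and use \eqref{close}. This shows that replacing
$\Pi$ by $\Pi'+B_1$ changes $\tr\ph_t(Q\Pi Q)$ by at most $C_te^{-cN}$.
Moreover, \eqref{close} gives
$$
|\tr B_1-\tr B_0|\le Ce^{-cN}\,,\qquad
\tr(B_1-B_1^2)=\|(1-1_V)\Pi1_V\|_{HS}^2\le Ce^{-cN}\,.
$$

By \eqref{Adet} and Lemma \ref{liso}, adding $B_j$ to $\Pi'$ changes $F$ by
$\tr\log(1+\lambda B_j)$, up to a bounded error which tends to zero in
probability. On $[0,1]$ we have
$$
|\log(1+\lambda x)-x\log(1+\lambda)|\le C_t\,x(1-x)\,,
$$
and $B_0$ is a projection. It follows that
$$
\limsup_{L\to\infty}\E\left|\tr\ph_t(Q\Pi Q)-\tr\ph_t(Q\Pi_0Q)\right|
\le C_te^{-cN}\,.
$$
As $N$ is arbitrary, the limit is zero. The same difference is at most
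$C\omega(t)$, by \eqref{close} and \eqref{Atrace}. Integration in $t$ now
gives the following.

\begin{Proposition}\label{p3}
We have $|S-S_0|\le C$ and $\E|S-S_0|\to0$.
\end{Proposition}

\subsection{The constant term}

\subsubsection{The general formula}

Proposition \ref{p3} and formula \eqref{S0} together establish our main
result for chains.

\begin{Theorem}\label{t2}
Let $H$ be a translation invariant quadratic chain with $b$ fermions per site
and exponentially decaying couplings, whose symbol has simple spectrum at
some momentum. Average over the eigenstates of Section \ref{maj}. If
$\ell/L\to f\in(0,1)$, then
$$
\bS=b\,L\,s(\ell/L)+\nu_0\,\gamma_0(f)+\nu_{1/2}\,\gamma_{1/2}(f)+o(1)\,.
$$
The functions $s$, $\gamma_{1/2}=\beta_{1/2}$, and $\gamma_0$ are given by
\eqref{defs}, \eqref{defbeta}, and \eqref{defgamma}. They do not depend on
$H$, and $\gamma_0$ and $\gamma_{1/2}$ are finite and strictly positive.
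\end{Theorem}

\subsubsection{The Ising and XY chains}

Consider the periodic spin chain
$$
-\sum_{x}\left(\frac{1+\kappa}2\,\sigma^1_x\sigma^1_{x+1}
+\frac{1-\kappa}2\,\sigma^2_x\sigma^2_{x+1}+\mathsf h\,\sigma^3_x\right).
$$
The Ising chain is the case $\kappa=1$. The Jordan--Wigner transformation
\cite{LSM} preserves the entropy of a block. It gives an eigenbasis made of
the antiperiodic states of one fermion parity and the periodic states of the
other. The symbol is proportional to
$$
\begin{pmatrix}0&iz\\-i\bar z&0\end{pmatrix},\qquad
z(k)=\mathsf h+\cos k+i\kappa\sin k\,,
$$
up to the convention for the sign of $\mathsf h$. Its eigenprojections are
real at $0$ or $\pi$ exactly when the limiting direction of $z$ there is
imaginary. So there are two Majorana points if $|\mathsf h|=1$ and
$\kappa\ne0$, and none otherwise. Their momentum is allowed in exactly one of
the two sectors.

We must check that fixing the parity does not affect the mean. The parity
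$\varpi=\pm1$ changes sign with each of the $L$ choices which define $Q$, and
we need $\E(\varpi S)\to0$. By Proposition \ref{p3}, we may replace $S$ by
$S_0$. Changing one choice and using \eqref{Atrace}, we see that
$|\E(\varpi\tr\ph_t(Q\Pi_0Q))|\le C\omega(t)$. So we may also fix $t$.

The last expectation is bounded by the mean absolute second difference with
respect to any two choices $i\ne j$. By \eqref{Adet} for the pair
$(\Pi_0,Q)$, this second difference is at most $C_t\|g_{ij}\|$. Here $g_{ij}$
is the $2\times2$ block of $g$ between the two conjugate pairs. Since
$\sum_j\|g_{ij}\|^2\le2t^{-2}$, averaging over $j$ gives the bound
$C_tL^{-1/2}$. Taking the mean of the two sectors, we obtain the following.

\begin{Corollary}\label{c1}
For the periodic XY spin chain,
$$
\bS-L\,s(\ell/L)\to
\begin{cases}
\gamma_0(f)+\gamma_{1/2}(f)>0\,,&|\mathsf h|=1\text{ and }\kappa\ne0\,,\\
0\,,&\text{otherwise}\,.
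\end{cases}
$$
The same holds with $L\,s(\ell/L)$ replaced by the average entropy of the
fermionic hopping chain.
\end{Corollary}

\subsection{Fluctuations}

\subsubsection{Reduction to independent bits}

Choose one circle from each pair of components exchanged by $\iota$, and one
open half circle between the centers of each invariant component. The
resulting sets $I$ have $bL+O(1)$ points in total, and their bits are
independent. On $\iota(I)$, the set $K$ is the mirror image of
$I\setminus K$. Mirroring replaces $P$ by $\overline P$, and so does not
change spectra. By Proposition \ref{p3}, Lemma \ref{lcut}, and \eqref{Atrace},
$$
S=\sum_IY_I+O(\log L)\,,\qquad
Y_I=\tr\eta(P_{K\cap I})+\tr\eta(P_{I\setminus K})\,.
$$

\subsubsection{A martingale}

For $K\subset\Z\setminus\{0\}$, with complement $K'$ in $\Z\setminus\{0\}$,
put
$$
\Psi(K)=\int_0^\infty\log\frac{1+g_K(0,0)}{1+g_{K'}(0,0)}\,dt\,,
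$$
where the projection is $P^f$. By \eqref{Adet}, the change of $Y_I$ caused by
raising the bit at $p$ is the analogous integral on the circle, with the
complement taken in $I\setminus\{p\}$. The integrands are bounded by
$C\omega(t)$, by \eqref{Atrace}.

By strong convergence, $\Psi$ is continuous in the product topology. By
Section \ref{loc} and compactness, the change of $Y_I$ is $\Psi(K-p)+o(1)$,
uniformly in $K$, as the distance from $p$ to the ends of $I$ tends to
infinity.

Reveal the bits of $I$ from left to right. The increment of the Doob
martingale of $Y_I$ at $p$ is $\pm\frac12$ times the conditional expectation
of this change, given the earlier bits. These increments are bounded. Since
$\Psi$ is a uniform limit of functions of finitely many bits, the law of
large numbers shows that the average of their squares converges in
probability to
$$
\sigma^2(f)=\tfrac14\,\E\left(\E[\Psi\mid K\cap\Z_{<0}]^2\right).
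$$
Raising the bit at $-1$ decreases $\Psi$ by
$\int(D_{0,-1}(K)+D_{0,-1}(K'))\,dt$, which is positive by \eqref{larget}.
Hence $\sigma^2(f)>0$. The martingale central limit theorem
\cite[Theorem 3.2]{HH} now gives the following.

\begin{Theorem}\label{t3}
Under the assumptions of Theorem \ref{t2}, the variable $(S-\bS)/\sqrt{bL}$
converges in law to a centered Gaussian. Its variance $\sigma^2(f)$ is
positive and does not depend on $H$.
\end{Theorem}

\appendix

\section{Two projections: summary of formulas}

We gather here the linear algebra used above. All of it is elementary.

\subsubsection*{Resolvents}

For orthogonal projections $P,Q$ and $t>0$ put
\begin{equation}\label{Adef}
\begin{aligned}
F(P,Q)&=\log\det(1+PQ/t)\,,\\
g&=P(t+PQP)^{-1}P=(t+PQ)^{-1}P\,,\\
G&=Q(t+QPQ)^{-1}Q=(t+QP)^{-1}Q=Q(t+PQ)^{-1}\,,\\
U&=1-gQ=t(t+PQ)^{-1}\,.
\end{aligned}
\end{equation}
We have $0\le g,G\le1/t$. The function $F$ is used only in finite dimension.

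\subsubsection*{Perturbations}

If $Q+\ep$ and $P+B$ are nonnegative, the multiplicativity of the
determinant gives
\begin{equation}\label{Adet}
\begin{aligned}
F(P,Q+\ep)-F(P,Q)&=\log\det(1+\ep g)\,,\\
F(P+B,Q)-F(P,Q)&=\log\det(1+BG)\,.
\end{aligned}
\end{equation}
Let $Q'=Q+\ep$ be another projection, with resolvents $g'$ and $G'$. Then
$G'-G=t(t+QP)^{-1}\ep(t+PQ')^{-1}$ and $t+PQ'=(t+PQ)(1+g\ep)$. Hence
\begin{equation}\label{AG}
G'-G=t^{-1}\,U^*\ep\,(1+g\ep)^{-1}U\,,\qquad (1+g\ep)^{-1}=1-g'\ep\,.
\end{equation}
If $\zeta$ commutes with $Q$, then the formula $g=(t+PQ)^{-1}P$ gives
\begin{equation}\label{Acomm}
[\zeta,g]=t^{-1}\,U\,[\zeta,P]\,U^*\,.
\end{equation}

\subsubsection*{The product of the two reflections}

The operator $T=(2Q-1)(2P-1)$ is unitary. The operator
$\frac14(2+T+T^{-1})=(P+Q-1)^2$ commutes with $P$ and equals $PQP$ on the
range of $P$. Let $\rho\in(0,1)$ be the solution of $(1-\rho)^2=4\rho t$.
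Then
\begin{equation}\label{AT}
g=4\rho\,P\,(1+\rho T)^{-1}(1+\rho T^{-1})^{-1}\,.
\end{equation}

\subsubsection*{A trace inequality}

Let $\ph$ be absolutely continuous on $\R$ and vanish outside $[0,1]$. If
$X$ and $Y$ are Hermitian matrices and $X-Y=\sum_jR_j$, where each $R_j$ has
rank at most one, then
\begin{equation}\label{Atrace}
|\tr\ph(X)-\tr\ph(Y)|\le2\,\|\ph'\|_{L^{4/3}}\sum_j\|R_j\|^{1/4}\,.
\end{equation}
Indeed, under a Hermitian perturbation $R$ of rank one the eigenvalues
interlace. So the trace changes by $\pm\int\ph'$, taken over a set of measure
$\|R\|$, and H\"older's inequality applies. In general, the Hermitian part of
$R_j$ is a sum of two such perturbations, each of norm at most $\|R_j\|$.

\end{document}
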